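# A short proof of the splitting property for the universal bundle over BU(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubawski and Ziemiański proved that a complex vector bundle over $BU(n)$ contains the universal bundle as a summand as soon as it does so over the classifying spaces of the maximal $p$-toral subgroups. We give a short proof. It uses no classification of $p$-stubborn or $p$-radical subgroups, no new obstruction theory, and no equivariant identification of homotopy fibres. The same argument gives their theorem on unstable Adams operations and their general splitting criterion.

## 1. Introduction

All bundles and representations are complex. A compact Lie group is *$p$-toral* if its identity component is a torus and its component group is a $p$-group. Let $G$ be a compact connected Lie group with maximal torus $T$. Let $N_p\subseteq N_G(T)$ be the preimage of a Sylow $p$-subgroup of the Weyl group. Every $p$-toral subgroup of $G$ is conjugate into $N_p$.

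A bundle $\nu$ over $BG$ has the *splitting property* if the following holds for every bundle $\xi$ over $BG$: if $\nu|_{BN_p}$ is isomorphic to a summand of $\xi|_{BN_p}$ for every prime $p$, then $\nu$ is isomorphic to a summand of $\xi$.

> **Theorem** (Lubawski–Ziemiański [LZ, Theorem 1.3]). *For every $n$, the universal bundle $\gamma$ over $BU(n)$ has the splitting property.*

**Previous work.** Jackowski and Oliver proved the splitting property for trivial bundles [JO, Proposition 1.13]. The only proof of the Theorem that I know of is the one in [LZ]. It follows the method of Jackowski, McClure and Oliver [JMO]: decompose $BG$ at each prime, and show that the resulting obstruction groups vanish. We use the same general method.

**What is new.** The contribution is the proof, which replaces all three technical parts of [LZ].

1. *Vanishing of the obstruction groups.* Sections 5–6 of [LZ] use the classification of $p$-stubborn subgroups of $U(n)$ [O], the classification of $p$-radical subgroups of symmetric groups [AF], and a theorem on radical chains [AKO]. These are followed by order estimates and an exceptional case in $\Sigma_5$. We use none of this. One elementary property of the normalizer (Lemma 1) and Shapiro's lemma suffice (Lemma 2).

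2. *The coefficients.* Sections 7–8 of [LZ] identify certain homotopy fibres with products of Grassmannians, equivariantly up to homotopy. We never identify the fibres. The long exact homotopy sequence shows that their homotopy groups are extensions of permutation modules, and that is enough.

3. *Obstruction theory.* Section 4 of [LZ] develops an obstruction theory for lifting maps from homotopy colimits. Our spaces of complements form a strictly commuting diagram, so the classical theory applies.

The proof is in Sections 3 and 4. Section 5 derives the character form of the Theorem, its extension to Adams operations, and the general criterion of [LZ].

## 2. Standard tools

We quote the following general facts. None is specific to the splitting problem, and all predate [LZ].

Fix a prime $p$. Write $\mathbb Z_p$ for the $p$-adic integers and $B_d=BU(d)^\wedge_p$ for the Bousfield–Kan completion. A $p$-toral subgroup $P\subseteq G$ is *$p$-stubborn* if $W_P=N_G(P)/P$ is finite and has no nontrivial normal $p$-subgroup. We use the model $BP=EG/P$, on which $W_P$ acts over $BG$. If a group acts on a finite set $X$ and $A$ is an abelian group, then $A^X$ denotes the permutation module of functions $X\to A$.

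**(T1) Normalizers** [JMO, Appendix]. If $P\subsetneq S$ are $p$-toral, then $N_S(P)/P$ is a nontrivial $p$-toral group.

**(T2) The Dwyer–Zabrodsky–Notbohm theorem** [DZ], [N], [JMO, Theorem 3.2]. For $P$ $p$-toral, the associated bundle construction is a bijection from isomorphism classes of representations of $P$ to isomorphism classes of bundles over $BP$. We identify the two.

Let $\alpha=\bigoplus_\rho \rho^{\oplus a_\rho}$ have dimension $d$, where $\rho$ runs over the irreducible representations. Its centralizer is $\prod_\rho U(a_\rho)$. Let $\gamma_\rho$ be the universal bundle over $BU(a_\rho)$. The bundle $\bigoplus_\rho\gamma_\rho\boxtimes\rho$ over $\bigl(\prod_\rho BU(a_\rho)\bigr)\times BP$ defines a map to the component of $\alpha$,
$$e_\alpha:\prod_\rho BU(a_\rho)\longrightarrow \operatorname{map}(BP,B_d)_\alpha .$$
This map is a $p$-completion. In particular, its target is simply connected, with homotopy groups $\bigoplus_\rho\pi_iBU(a_\rho)\otimes\mathbb Z_p$.

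**(T3) The subgroup decomposition** [JMO, Theorem 1.4, Proposition 1.6]. The category $\mathcal R_p(G)$ of orbits $G/P$ with $P$ $p$-stubborn is equivalent to a finite category. The map $\operatorname{hocolim}_{\mathcal R_p(G)}EG/P\to BG$ is a mod $p$ homology equivalence. It therefore induces a bijection on homotopy classes of maps into each $B_d$ [BK].

**(T4) The functors $\Lambda^*$** [JMO, Definition 5.3, Lemma 5.4, Proposition 6.1]; see also [JMO2, §1] and [AKO, §III.5]. For a finite group $W$, let $\mathcal O_p(W)$ be the category of $W$-orbits whose isotropy groups are $p$-groups. Coefficient functors are contravariant and take values in $\mathbb Z_{(p)}$-modules. For a $\mathbb Z_{(p)}[W]$-module $M$, let $F_M$ be the functor with value $M$ on the free orbit and $0$ on all other orbits. Set
$$\Lambda^j(W;M)=\lim\nolimits^j_{\mathcal O_p(W)}F_M .$$
Short exact sequences of modules give long exact sequences.

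* **(a)** Let $\Phi$ be a functor on $\mathcal R_p(G)$, or on $\mathcal O_p(G)$ with $G$ finite. If $\Lambda^j(N_G(P)/P;\Phi(G/P))=0$ for every object $G/P$, then $\lim^j\Phi=0$.
* **(b)** If $p\nmid|W|$, or if some element of order $p$ acts trivially on $M$, then $\Lambda^j(W;M)=0$ for $j>0$. In particular, this holds whenever $W$ acts trivially on $M$.

**(T5) Obstruction theory** [B]; compare [W]. Let $F$ be a contravariant functor from a small category to nonempty connected simple spaces. If $\lim^{i+1}\pi_iF=0$ for all $i\ge1$, then $\operatorname{holim}F$ is nonempty.

This is the usual induction over skeleta. A point of $\operatorname{holim}F$ is a compatible family of maps $\Delta^k\to F(c_0)$, indexed by chains $c_0\to\dots\to c_k$. Connectedness provides these for $k\le1$. Once they are chosen for $k\le i$, the boundaries of the $(i+1)$-simplices define a cocycle in the normalized bar complex computing $\lim^*\pi_iF$. Changing the $i$-simplices relative to their boundaries changes this cocycle by an arbitrary coboundary.

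**(T6) Assembling the primes**; compare [JMO2, §1]. Put $\mathbb A=\mathbb Q\otimes\prod_p\mathbb Z_p$. The map
$$[BG,BU(d)]\longrightarrow\prod_p\,[BG,BU(d)^\wedge_p]$$
is injective. Its image consists of the families whose Chern classes, regarded in $H^*(BG;\mathbb A)$, lie in $H^*(BG;\mathbb Q)$.

Indeed, Sullivan's arithmetic square [BK, Chapter VI] presents $BU(d)$ as the homotopy pullback of
$$\prod_pBU(d)^\wedge_p\xrightarrow{\ c\ }\prod_{i=1}^dK(\mathbb A,2i)\longleftarrow\prod_{i=1}^dK(\mathbb Q,2i).$$
Apply $\operatorname{map}(BG,-)$. Since $H^{\mathrm{odd}}(BG;\mathbb A)=0$, every component of the middle mapping space is simply connected. Hence taking $\pi_0$ gives a pullback of sets.

## 3. The vanishing lemma

Consider the following condition on a finite group $W$ acting on a finite set $X$.

> $(*)$ For every subset $Y\subseteq X$, the setwise stabilizer of $Y$ is a direct product $W'\times W''$, where $W'$ fixes $X\setminus Y$ pointwise and $W''$ fixes $Y$ pointwise.

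The condition passes to $W$-invariant subsets of $X$.

**Lemma 1.** *Let $P\subseteq U(n)$ be $p$-stubborn, and let $\mathbb C^n=\bigoplus_{x\in X}V_x$ be the decomposition into nonzero $P$-isotypic components. Then the $W_P$-set $X$ satisfies $(*)$.*

*Proof.* Let $P_x$ be the image of $P$ in $U(V_x)$. The group $S=\prod_xP_x\subseteq U(n)$ is $p$-toral and contains $P$. An element $g\in N_{U(n)}(P)$ carries $V_x$ to $V_{gx}$ and conjugates $P_x$ to $P_{gx}$, so it normalizes $S$. Thus $N_S(P)/P$ is normal in $W_P$. Since $P$ is stubborn, (T1) forces $P=S$. (This product decomposition is well known; see [O].)

Given $Y$, put $V=\bigoplus_{x\in Y}V_x$. Then $P=P'\times P''$ with $P'\subseteq U(V)$ and $P''\subseteq U(V^\perp)$. The stabilizer of $Y$ in $N_{U(n)}(P)$ is the normalizer of $P'\times P''$ in $U(V)\times U(V^\perp)$. So its stabilizer in $W_P$ is
$$\bigl(N_{U(V)}(P')/P'\bigr)\times\bigl(N_{U(V^\perp)}(P'')/P''\bigr).\qquad\square$$

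**Lemma 2.** *Let $X=W/H$ be a transitive $W$-set satisfying $(*)$. Then $\Lambda^j(W;A^X)=0$ for every $\mathbb Z_{(p)}$-module $A$ and every $j\ge2$.*

The plan is to embed $F_{A^X}$ in an acyclic functor with acyclic quotient. Such comparisons are a standard device in [JMO] and [AKO, §III.5]. For $A=\mathbb F_p$, the functor below is the image-of-the-norm functor familiar from Oliver's work.

*Proof.* For a $p$-subgroup $Q\le W$, put
$$\Phi(W/Q)=\{\,Q\text{-invariant functions }X\to A\text{ that vanish outside the free }Q\text{-orbits}\,\}.$$
This is a subfunctor of $W/Q\mapsto(A^X)^Q$, and $\Phi(W/1)=A^X$. So there is an exact sequence
$$0\to F_{A^X}\to\Phi\to\overline\Phi\to0,$$
where $\overline\Phi(W/1)=0$ and $\overline\Phi(W/Q)=\Phi(W/Q)$ for $Q\ne1$. It gives exact sequences
$$\lim\nolimits^{j-1}\overline\Phi\to\Lambda^j(W;A^X)\to\lim\nolimits^j\Phi .$$
It therefore suffices to show that the higher limits of $\Phi$ and $\overline\Phi$ vanish in positive degrees.

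*The functor $\Phi$.* We use Shapiro's lemma, whose proof we recall. For a functor $\Psi$ on $\mathcal O_p(H)$, put $\Psi^\uparrow(W/Q)=\prod_S\Psi(S)$, where $S$ runs over the $H$-orbits in $W/Q$. The operation $\Psi\mapsto\Psi^\uparrow$ is exact. It is right adjoint to precomposition with $S\mapsto W\times_HS$, because $W\times_H-$ is left adjoint to restriction from $W$-sets to $H$-sets. Precomposition is exact and preserves constant functors. Hence $\Psi\mapsto\Psi^\uparrow$ preserves injectives, and $\lim\Psi^\uparrow=\lim\Psi$. It follows that $\lim^*\Psi^\uparrow\cong\lim^*\Psi$.

Take $\Psi=F_A$, with $H$ acting trivially on $A$. Both $\Psi^\uparrow(W/Q)$ and $\Phi(W/Q)$ are naturally the group of $W$-invariant functions $W/Q\times W/H\to A$ that vanish outside the free $W$-orbits. So $\lim^j\Phi\cong\Lambda^j(H;A)$, which is zero for $j>0$ by (T4b).

*The functor $\overline\Phi$.* By (T4a), it is enough to show that
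$$\Lambda^j\bigl(N_W(Q)/Q;\Phi(W/Q)\bigr)=0\qquad\text{for }Q\neq1,\ j>0.$$
The coefficient module is the permutation module on the set of free $Q$-orbits in $X$. If there is at most one free orbit, the action is trivial and (T4b) applies.

Otherwise, let $Y_1\ne Y_2$ be free $Q$-orbits, and choose $z\in Z(Q)$ of order $p$. The group $Q$ lies in the stabilizer $W'\times W''$ of $Y_1$. Write $z=z'z''$ accordingly. Then $(z')^p=1$, and $z'$ centralizes $Q$. Moreover, $z'$ acts as $z$ on $Y_1$ and as the identity elsewhere.

In particular, $z'$ preserves every $Q$-orbit. It does not belong to $Q$, since it moves the points of $Y_1$ but fixes those of the free orbit $Y_2$. Thus $z'Q\in N_W(Q)/Q$ has order $p$ and acts trivially on $\Phi(W/Q)$. Again (T4b) applies. $\square$

## 4. Proof of the Theorem

For a bundle $\nu$ over $BG$, let $\operatorname{Irr}(P,\nu)$ be the $W_P$-set of irreducible constituents of $\nu|_{BP}$. For $\nu=\gamma$ this is the set $X$ of Lemma 1. By Lemmas 1 and 2, the Theorem is a case of the following proposition.

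**Proposition 3.** *Let $\nu$ be a bundle over $BG$. Suppose that $\Lambda^j(W_P;A^O)=0$ for all $j\ge2$, all primes $p$, all $p$-stubborn $P$, all orbits $O\subseteq\operatorname{Irr}(P,\nu)$ and all finitely generated $\mathbb Z_p$-modules $A$. Then $\nu$ has the splitting property.*

*Proof.* Let $\nu$ have rank $n$. Let $\xi$ have rank $d+n$ and contain $\nu$ as a summand over every $BN_p$. Fix $p$ until Step 4. We also write $\nu:BG\to B_n$ and $\xi:BG\to B_{d+n}$ for fixed completed classifying maps, and we fix a Whitney sum map $\oplus:B_d\times B_n\to B_{d+n}$.

**Step 1: the diagram of complements.** For a space $Z$ over $BG$, let $C(Z)$ be the space of pairs $(\eta,h)$, where $\eta:Z\to B_d$ is a map and $h$ is a homotopy from $\eta\oplus\nu|_Z$ to $\xi|_Z$. Precomposition makes $C$ a strict contravariant functor. Since $C(Z)$ is the space of maps over $BG$ from $Z$ to a fixed fibration, $C$ takes homotopy colimits to homotopy limits.

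Each $p$-stubborn $P$ is conjugate into $N_p$, so $\xi|_{BP}\cong\mu_P\oplus\nu|_{BP}$ for some bundle $\mu_P$. By (T2), bundles over $BP$ satisfy cancellation. Hence $\mu_P$ is unique up to isomorphism, and these isomorphism classes are compatible with all morphisms of $\mathcal R_p(G)$. Therefore
$$F(G/P)=\{(\eta,h)\in C(EG/P):\ \eta\simeq\mu_P\}$$
is a subfunctor of $G/P\mapsto C(EG/P)$.

By definition, $F(G/P)$ is the homotopy fibre of the $W_P$-map
$$s=(-\oplus\nu):\operatorname{map}(BP,B_d)_{\mu_P}\longrightarrow\operatorname{map}(BP,B_{d+n})_{\xi}$$
over the fixed point $\xi|_{BP}$. Both mapping spaces are simply connected, so $F(G/P)$ is nonempty and connected. It is also simple, because the action of the fundamental group of a fibre on its homotopy groups factors through the fundamental group of the total space.

**Step 2: its homotopy groups.** Let $a_\rho$ and $b_\rho$ be the multiplicities of $\rho$ in $\mu_P$ and $\nu|_{BP}$. They are constant on $W_P$-orbits. Consider the square
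$$\begin{array}{ccc}
\prod_\rho BU(a_\rho)&\longrightarrow&\prod_\rho BU(a_\rho+b_\rho)\\[2pt]
\downarrow{\scriptstyle e}&&\downarrow{\scriptstyle e}\\[2pt]
\operatorname{map}(BP,B_d)_{\mu_P}&\xrightarrow{\ \ s\ \ }&\operatorname{map}(BP,B_{d+n})_\xi ,
\end{array}$$
whose top map is the product of the standard inclusions. It commutes up to homotopy, since both composites classify $\bigoplus_\rho(\gamma_\rho\oplus\mathbb C^{b_\rho})\boxtimes\rho$.

Let $W_P$ act on the top row by permuting factors. Each vertical map commutes up to homotopy with each $w\in W_P$. Indeed, pulling $\bigoplus_\rho\gamma_\rho\boxtimes\rho$ back along $1\times w$ gives $\bigoplus_\rho\gamma_\rho\boxtimes w^*\rho$, which is also its pullback along the corresponding permutation of the factors.

All four spaces are simply connected, so basepoints play no role. By (T2), the $W_P$-homomorphism $\pi_i(s)$ is a direct sum, over orbits $O$, of the coordinatewise maps
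$$\bigl(\pi_iBU(a_O)\otimes\mathbb Z_p\bigr)^O\longrightarrow\bigl(\pi_iBU(a_O+b_O)\otimes\mathbb Z_p\bigr)^O .$$
Such a map is an isomorphism if $b_O=0$. Hence the kernel and cokernel of $\pi_i(s)$ are finite sums of modules $A^O$, with $O\subseteq\operatorname{Irr}(P,\nu)$ and $A$ finitely generated over $\mathbb Z_p$.

The long exact homotopy sequence gives exact sequences of $W_P$-modules
$$0\to\operatorname{coker}\pi_{i+1}(s)\to\pi_iF(G/P)\to\ker\pi_i(s)\to0\qquad(i\ge1).$$
So $\pi_iF(G/P)$ is a $\mathbb Z_{(p)}$-module, and the hypothesis gives
$$\Lambda^j\bigl(W_P;\pi_iF(G/P)\bigr)=0\qquad\text{for } i\ge1,\ j\ge2 .$$

**Step 3: a complement at $p$.** By (T4a), $\lim^{i+1}\pi_iF=0$ for all $i\ge1$. By (T5), there is a point in
$$\operatorname{holim}F\ \subseteq\ C\bigl(\operatorname{hocolim}_{\mathcal R_p(G)}EG/P\bigr).$$
Apply (T3) with targets $B_d$ and $B_{d+n}$. This yields a map $\eta_p:BG\to B_d$ with $\eta_p\oplus\nu\simeq\xi$ as maps to $B_{d+n}$.

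**Step 4: an integral complement.** By the Whitney formula, $c(\eta_p)$ is the image of $c(\xi)c(\nu)^{-1}$, which is integral and independent of $p$. By (T6), there is a rank $d$ bundle $\eta$ over $BG$ whose completion at each $p$ is $\eta_p$. The classifying maps of $\eta\oplus\nu$ and $\xi$ are homotopic after completion at every prime. The injectivity in (T6) gives $\eta\oplus\nu\cong\xi$. $\square$

This completes the proof of the Theorem.

## 5. The other splitting theorems of [LZ]

Here we use one more standard fact: a $p$-toral group is the closure of an increasing union of finite $p$-subgroups.

### Characters

For a bundle $\xi$ over $BG$, the representation $\xi|_{BT}$ is Weyl-invariant, so it defines a virtual character $\chi(\xi)\in R(G)$. Such elements are called *homotopy characters*. A *$\mathcal P$-character* is a virtual character whose restriction to every $p$-toral subgroup, for every $p$, is a genuine character.

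For $P$ $p$-toral, the representation $\xi|_{BP}$ has character $\chi(\xi)|_P$. To see this, let $x\in P$ have $p$-power order. By (T2) for $\langle x\rangle$, the trace of $x$ depends only on its $G$-conjugacy class, and that class meets $T$. Such elements $x$ are dense in $P$.

**Corollary 4** ([LZ, Theorem 1.5]). *Let $\mu$ be a $\mathcal P$-character of $U(n)$. If $\mu+\chi(\gamma)$ is a homotopy character, then so is $\mu$.*

*Proof.* Write $\mu+\chi(\gamma)=\chi(\xi)$. By the preceding paragraph, $\xi$ contains $\gamma$ as a summand over every $BN_p$. The Theorem gives $\xi\cong\eta\oplus\gamma$, and then $\chi(\eta)=\mu$. $\square$

### Adams operations

For $(k,n!)=1$, let $\Psi^k$ be the bundle over $BU(n)$ classified by Sullivan's unstable Adams operation. Its character is $g\mapsto\operatorname{tr}(g^k)$.

**Corollary 5.** *The bundle $\Psi^k$ has the splitting property. Consequently, Corollary 4 holds with $\Psi^k$ in place of $\gamma$.*

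*Proof.* We check the hypothesis of Proposition 3. If $p>n$, then $N_p=T$, and every $p$-stubborn subgroup is conjugate to $T$. The group $W_T=\Sigma_n$ has order prime to $p$, so (T4b) applies.

If $p\le n$, then $p\nmid k$, so $g\mapsto g^k$ is a bijection on each finite $p$-group. The inner product of two given virtual characters of $P$ can be computed on a sufficiently large finite $p$-subgroup. Hence the Adams operation $\psi^k$ on $R(P)$ preserves inner products. It also preserves dimensions and commutes with $W_P$. So it takes distinct irreducibles to distinct irreducibles, and it induces an isomorphism of $W_P$-sets $\operatorname{Irr}(P,\gamma)\cong\operatorname{Irr}(P,\Psi^k)$. Now apply Lemmas 1 and 2. $\square$

### The general criterion

**Proposition 6** ([LZ, Theorem 1.6]). *Let $\mu,\nu$ be $\mathcal P$-characters of a compact connected Lie group $G$, with $\mu+\nu=\chi(\xi)$ for some bundle $\xi$. Suppose that $\Lambda^j(W_P;\mathbb Z_p^O)=0$ for all $j\ge3$, all $p$, all $p$-stubborn $P$, and all orbits $O$ of irreducibles occurring in both $\mu|_P$ and $\nu|_P$. Then $\mu$ and $\nu$ are homotopy characters.*

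*Proof.* Follow the proof of Proposition 3, letting both summands vary. Thus $C(Z)$ consists of triples $(\eta,\eta',h)$, where $h$ is a homotopy from $\eta\oplus\eta'$ to $\xi|_Z$. The subspace $F(G/P)$ is defined by $\eta\simeq\mu|_P$ and $\eta'\simeq\nu|_P$.

In Step 2, the top map becomes the product of the Whitney sum maps
$$BU(a_\rho)\times BU(b_\rho)\to BU(a_\rho+b_\rho).$$
Each of these is onto on $\pi_2$, and is an equivalence if $a_\rho b_\rho=0$. Hence $\pi_1F=0$. For $i\ge2$, the module $\pi_iF(G/P)$ is an extension of finite sums of modules $A^O$, with $O$ as in the statement and $A$ finitely generated over $\mathbb Z_p$.

A resolution $0\to\mathbb Z_p^r\to\mathbb Z_p^t\to A\to0$ shows that $\Lambda^j(W_P;A^O)=0$ for $j\ge3$. So again $\lim^{i+1}\pi_iF=0$ for all $i\ge1$.

Step 3 now gives maps $\eta_p,\eta'_p$ on $BG$. Since $N_p$ is $p$-stubborn and contains $T$, their restrictions to $BT$ are the completions of $\mu|_T$ and $\nu|_T$. For coefficients in $\mathbb Q$ or $\mathbb A$, the cohomology of $BG$ is the ring of Weyl invariants in that of $BT$. The Chern classes of both families are therefore rational. By (T6), the families come from bundles $\eta,\eta'$ over $BG$. The injectivity in (T6), applied to $T$, gives $\chi(\eta)=\mu$ and $\chi(\eta')=\nu$. $\square$
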